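# A short proof of the Khabibullin–Tamindarova inequality for zeros and Riesz masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a subharmonic function $u$ on a domain $D$ be dominated, outside a relatively compact subdomain, by a difference $M$ of subharmonic functions. The Main Theorem of Khabibullin and Tamindarova compares the integrals of a subharmonic test function against the Riesz measures of $u$ and $M$. We prove it, with the same constants, by inserting one explicit smooth function into the definition of the Riesz measure. Jensen measures, their duality with potentials, the Poisson–Jensen formula and the gluing theorem are not needed. One error term of the original inequality disappears, and $u\le M$ is required only almost everywhere.

## 1. Introduction

### 1.1. Origins

A bound on the growth of a holomorphic function limits the number of its zeros. The classical examples are the conditions of Hadamard and Blaschke: $\sum|z_k|^{-q}<\infty$ for the nonzero zeros of an entire function of order less than $q$, and $\sum\log(1/|z_k|)<\infty$ for those of a bounded function in the unit disc. Majorants depending on the distance to a boundary set are treated in [1], [2]. A detailed history is given in [3].

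In both classical conditions the weight is nonnegative, is subharmonic near the boundary, and tends to zero there. Khabibullin and Tamindarova [3] showed that these three properties suffice in any proper subdomain of the Riemann sphere. Their Main Theorem is a uniform inequality that allows a $\delta$-subharmonic majorant.

The proof in [3] has three stages.

1. The weight is glued to a Green function and truncated, which produces Jensen potentials.
2. The duality theorem of [4] turns these potentials into Jensen measures. Such measures do not charge polar sets away from the pole [5].
3. The extended Poisson–Jensen formula of [4] is applied to $u$ and to both subharmonic components of $M$.

The multidimensional versions [6], [7] take the same route, and [8] quotes the inequality from [7]. I know of no other proof.

The present proof keeps two ideas of [3]: taking the maximum of the weight $v$ and a multiple $Cg$ of a Green function, and subtracting a constant to obtain compact support. The new point is to subtract *different* constants:
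$$\max\{Cg-\varepsilon,\ v-2\varepsilon,\ 0\}.$$
Then there is nothing to glue, and the positive part of the Laplacian lies compactly inside the open set where $u\le M$ is known. So the function can be smoothed, and the definition of the Riesz measure replaces stages 2 and 3. Smoothing by convolution is classical. It is applied to test functions in [3, Addition 3.1], and smooth Jensen potentials appear in [8], in both cases for converse theorems.

### 1.2. Structure

Subsection 1.3 fixes notation, and 1.4 states the special cases for a subharmonic majorant. The Main Theorem is stated in 2.2 and proved in 2.3–2.4. The special cases are deduced in 2.5.

### 1.3. Notation, definitions and conventions

**Sets.** Closures and boundaries are taken in the sphere $\mathbb C_\infty$. Throughout, $D_0$ and $D$ are domains with
$$\varnothing\ne D_0\Subset D\subsetneq\mathbb C_\infty,\qquad K:=\overline{D_0}.$$

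**Measures.** We write $\lambda$ for area, $\delta_0$ for the unit mass at $0$, and $\nu^\pm$ for the positive and negative variations of a charge $\nu$. For $D\subset\mathbb C$, the Riesz measure (or charge) $\nu_w$ of a subharmonic function $w\not\equiv-\infty$, or of a difference of two such functions, is defined by
$$\int\varphi\,d\nu_w=\frac1{2\pi}\int w\,\Delta\varphi\,d\lambda,\qquad \varphi\in C_c^\infty(D).\tag{1.1}$$

**Functions.** We use two textbook facts.

**(G)** [9, §4.4] Let $\widetilde D\subset\mathbb C$ be a domain, regular for the Dirichlet problem, that contains $0$. Its Green function $g$ with pole $0$ is strictly positive in $\widetilde D$ and tends to $0$ at $\partial\widetilde D$, and $g+\log|z|$ is harmonic in $\widetilde D$. Put $g(0)=+\infty$, and $g=0$ outside $\widetilde D$. Then $g$ is continuous and subharmonic in $\mathbb C\setminus\{0\}$. In $\widetilde D$ it is superharmonic, with $\Delta g=-2\pi\delta_0$.

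**(S)** [9, §2.7] Fix a smooth radial function $\alpha\ge0$ of integral $1$, supported in the closed unit disc, and put $\alpha_r(z)=r^{-2}\alpha(z/r)$. If $w$ is subharmonic near the closed disc of radius $r_0$ about $z$, then $(w*\alpha_r)(z)$ decreases to $w(z)$ as $r$ decreases from $r_0$ to $0$.

**Test functions.** As in [3], a *test function* is a function $v\ge0$ on $D\setminus D_0$ that extends subharmonically to a neighbourhood of this set and tends to $0$ at every point of $\partial D$. The class $\operatorname{sbh}_0^+(D\setminus D_0;\le b)$ consists of the test functions with $v\le b$ on $\partial D_0$.

### 1.4. Special cases of the Main Theorem

In both statements $u,M\not\equiv-\infty$ are subharmonic in $D$, and $u\le M$ on $D\setminus D_0$.

**Corollary 1.1** ([3]). *For every test function $v$,*
$$\int_{D\setminus D_0}v\,d\nu_M<+\infty\quad\Longrightarrow\quad\int_{D\setminus D_0}v\,d\nu_u<+\infty .$$

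**Theorem 1** ([3]). *Let $z_0\in D_0$, $M(z_0)>-\infty$ and $b>0$. There are finite constants $C=C(z_0,D_0,D,b)>0$ and $\overline C_M=\overline C_M(z_0,D_0,D)$, the second positively homogeneous and subadditive in $M$, such that*
$$\int_{D\setminus D_0}v\,d\nu_u\le\int_{D\setminus D_0}v\,d\nu_M+C\,\overline C_M-Cu(z_0)$$
*for all $v\in\operatorname{sbh}_0^+(D\setminus D_0;\le b)$.*

For $u=\log|f|$ with $f$ holomorphic, $\int v\,d\nu_u$ is the sum of $v$ over the zeros of $f$, counted with multiplicity.

## 2. Main results

### 2.1. $\delta$-subharmonic functions

A nontrivial $\delta$-subharmonic function $M$ is a difference of two subharmonic functions, neither identically $-\infty$. As in [3, §2.1], the set $\operatorname{dom}M$ consists of the points $z$ such that, in a local coordinate and for some $\rho>0$,
$$\int_{|\zeta-z|<\rho}\log\frac1{|\zeta-z|}\,d|\nu_M|(\zeta)<+\infty.\tag{2.1}$$
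At such a point $M(z)$ is the limit of the means of $M$ over small circles about $z$. Elsewhere $M=+\infty$.

Near $z\in\operatorname{dom}M$, Weyl's lemma represents $M$ almost everywhere as a harmonic function plus the difference of the logarithmic potentials of $\nu_M^\pm$, restricted to a small disc. By (2.1) both potentials are finite at $z$. Thus, locally, $M=M_1-M_2$ almost everywhere, with $M_1,M_2$ subharmonic and finite at $z$, and $M(z)=M_1(z)-M_2(z)$. In particular $M(z)$ is finite and independent of the coordinate, and
$$(M*\alpha_r)(z)\to M(z)\qquad(r\to0).\tag{2.2}$$

### 2.2. Main Theorem

*Let $M$ be a nontrivial $\delta$-subharmonic function in $D$, let $z_0\in D_0\cap\operatorname{dom}M$, and let $b>0$. Let $\widetilde D$ be a regular domain with $D_0\Subset\widetilde D\subset D$, and let $g$ be its Green function with pole $z_0$. Put*
$$C:=\frac{b}{\inf_{\partial D_0}g},\qquad \overline C_M:=\int_{\widetilde D}g\,d\nu_M+\int_{\widetilde D\setminus D_0}g\,d\nu_M^-+M(z_0).$$
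*Suppose that $u\not\equiv-\infty$ is subharmonic in $D$ and that $u\le M$ almost everywhere on $D\setminus\overline{D_0}$. Then, for every $v\in\operatorname{sbh}_0^+(D\setminus D_0;\le b)$,*
$$Cu(z_0)+\int_{D\setminus D_0}v\,d\nu_u\ \le\ \int_{D\setminus D_0}v\,d\nu_M+C\,\overline C_M\tag{2.3}$$
*whenever both sides are defined, that is, contain no expression $\infty-\infty$. If $\widetilde D\Subset D$, then $\overline C_M$ is finite, and it is positively homogeneous and subadditive in $M$.*

**Remark 2.1.** This contains the Main Theorem of [3, §2.2]. There the right side has the additional nonnegative term $\int_{\widetilde D\setminus D_0}v\,d\nu_M^-$, the inequality $u\le M$ is assumed everywhere on $D\setminus D_0$, and $\widetilde D$ is assumed to have an exterior point.

The notation of [3] also marks $\overline C_M$ as nonnegative, although $M\equiv-1$ gives $\overline C_M=-1$. If a nonnegative constant is wanted, $\max\{\overline C_M,0\}$ has all the stated properties.

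### 2.3. Truncation of a test function

All the data are invariant under Möbius maps. We send $z_0$ to $0$ and a point outside $D$ to $\infty$, so that from now on $z_0=0$ and $D\subset\mathbb C$.

For $0<\varepsilon<\min_K Cg$ define
$$V_\varepsilon:=\begin{cases}Cg-\varepsilon&\text{on }K,\\ \max\{Cg-\varepsilon,\ v-2\varepsilon,\ 0\}&\text{on }D\setminus K,\\ 0&\text{on }\mathbb C\setminus D.\end{cases}$$
As $\varepsilon\downarrow0$, these nonnegative functions increase on $D$ to the function $V$ that equals $Cg$ on $K$ and $\max\{Cg,v\}$ on $D\setminus K$.

**Proposition 2.1.** *The function $V_\varepsilon$ has compact support in $D$, equals $Cg-\varepsilon$ on an open set $U$ with $K\subset U\subset\widetilde D$, and is subharmonic in $\mathbb C\setminus\{0\}$. Consequently*
$$\frac1{2\pi}\Delta V_\varepsilon=\mu-C\delta_0,\tag{2.4}$$
*where $\mu\ge0$ is a measure with compact support in $D\setminus K$.*

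*Proof.* Both $g$ and $v$ tend to $0$ at $\partial D$, so $V_\varepsilon$ vanishes near $\partial D$. Hence its support is compact in $D$.

Let $\zeta\in\partial K\subset\partial D_0$. By upper semicontinuity of $v$ and the choice of $C$,
$$\limsup_{D\setminus K\ni z\to\zeta}v(z)\le b\le Cg(\zeta).$$
Since $g$ is continuous at $\zeta$, we have $v<Cg+\varepsilon$ and $Cg>\varepsilon$ at the points of $D\setminus K$ near $\zeta$. At these points the maximum equals $Cg-\varepsilon$. This gives $U$.

The open sets $U$, $D\setminus K$ and $\mathbb C\setminus\operatorname{supp}V_\varepsilon$ cover $\mathbb C$. On the first, $V_\varepsilon$ is harmonic off $0$ and has Laplacian $-2\pi C\delta_0$. On the second it is a maximum of three subharmonic functions. On the third it is zero. This proves subharmonicity and (2.4), with $\operatorname{supp}\mu\subset\operatorname{supp}V_\varepsilon\setminus U$. ∎

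### 2.4. Proof of the Main Theorem

If $u(0)=-\infty$, the left side of (2.3) is $-\infty$ whenever it is defined. So assume $u(0)>-\infty$.

**Step 1: the definition of the Riesz measure.** Fix $\varepsilon$. Choose $r_0>0$ so small that the closed $r_0$-neighbourhoods of $\operatorname{supp}V_\varepsilon$, $\operatorname{supp}\mu$, $K$ and $\{0\}$ lie in $D$, $D\setminus K$, $U$ and $D_0$, respectively. For $r\le r_0$ put $\varphi_r:=V_\varepsilon*\alpha_r\in C_c^\infty(D)$. By (1.1) and (2.4),
$$\int\varphi_r\,d(\nu_u-\nu_M)=\int(u-M)\,(\mu*\alpha_r)\,d\lambda-C\int(u-M)\,\alpha_r\,d\lambda .$$
The first integral on the right is at most $0$, because $\mu*\alpha_r$ is nonnegative and supported in $D\setminus K$. Also $\int u\,\alpha_r\,d\lambda\ge u(0)$. Therefore
$$Cu(0)+\int\varphi_r\,d(\nu_u+\nu_M^-)\le C\,(M*\alpha_r)(0)+\int\varphi_r\,d\nu_M^+.\tag{2.5}$$

**Step 2: passage to the limit.** Let $r\downarrow0$ and apply (S). On $K$ we have $\varphi_r\uparrow V_\varepsilon$, since $V_\varepsilon$ is superharmonic in $U$. On $D\setminus K$ we have $\varphi_r\downarrow V_\varepsilon$, since $V_\varepsilon$ is subharmonic off $0$; here the first term $\varphi_{r_0}$ is bounded and compactly supported. By monotone convergence on each of the two sets, $\int\varphi_r\,d\nu\to\int V_\varepsilon\,d\nu$ for every positive Radon measure $\nu$ on $D$.

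Pass to this limit in (2.5), using (2.2), and then let $\varepsilon\downarrow0$. Monotone convergence gives
$$Cu(0)+\int_DV\,d(\nu_u+\nu_M^-)\le CM(0)+\int_DV\,d\nu_M^+.\tag{2.6}$$

**Step 3: the constants.** We have $V=Cg$ on $D_0$. Since $v\le b\le Cg$ on $\partial D_0$, we also have $v\le V\le v+Cg$ on $D\setminus D_0$. Hence (2.6) implies
$$Cu(0)+\int_{D\setminus D_0}v\,d(\nu_u+\nu_M^-)+C\int_{D_0}g\,d\nu_M^-\le CM(0)+\int_{D\setminus D_0}v\,d\nu_M^++C\int_{\widetilde D}g\,d\nu_M^+.\tag{2.7}$$
If the right side of (2.7) is infinite, then the right side of (2.3) is $+\infty$ whenever it is defined. Otherwise (2.6) shows that $V$, and with it $v$ and $g$, is integrable against $\nu_u+|\nu_M|$. Moving the terms with $\nu_M^-$ to the right then gives (2.3), because
$$\int_{\widetilde D}g\,d\nu_M^+-\int_{D_0}g\,d\nu_M^-+M(0)=\overline C_M .$$

Finally, let $\widetilde D\Subset D$. Then $|\nu_M|(\widetilde D)<\infty$ and $g\le\log^+(1/|z|)+\mathrm{const}$, so $\overline C_M$ is finite by (2.1). Its first and third terms are linear in $M$. Its second term is positively homogeneous, and it is subadditive because $(\nu_1+\nu_2)^-\le\nu_1^-+\nu_2^-$. ∎

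### 2.5. A subharmonic majorant

*Proof of Theorem 1.* Fix a domain $\widetilde D$, bounded by finitely many disjoint smooth Jordan curves, with $D_0\Subset\widetilde D\Subset D$. It is regular, and $z_0\in\operatorname{dom}M$ because $M(z_0)>-\infty$. If $u(z_0)=-\infty$ there is nothing to prove. Otherwise apply (2.3), where now $\nu_M^-=0$. ∎

*Proof of Corollary 1.1.* Choose $z_0\in D_0$ at which both $u$ and $M$ are finite. The upper semicontinuous function $v$ is bounded on the compact set $\partial D_0$, so Theorem 1 applies with any $b>\sup_{\partial D_0}v$. ∎

### 2.6. Concluding remarks

**Remark 2.2.** Steps 1 and 2 use $v$ only on $D\setminus K$, and near $K$ they use only the bound $\limsup v\le b$ at $\partial K$. They therefore apply to the wider class of test functions in [3, Remarks 1.2 and 2.1], which are defined only on $D\setminus K$. Step 3, with $K$ in place of $D_0$ in the sets of integration, gives the corresponding version of (2.3).

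**Remark 2.3.** The unequal shifts are what makes Step 1 work. The truncation $(V-\varepsilon)^+$ used in [3] can have Riesz mass on $\partial D_0$. Convolution would spread that mass into $D_0$, where $u\le M$ is not assumed.
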